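\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Pj}{\mathbb{P}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Cat}{\mathcal{C}}
\newcommand{\Rm}{\mathcal{R}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Ic}{\mathcal{I}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\sym}{\operatorname{Sym}}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\Jac}{\operatorname{Jac}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hilb}{\operatorname{Hilb}}
\newcommand{\Exc}{\operatorname{Exc}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

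\title[Prime ideals and secant fibres for plane sextics]{Prime ideals and secant fibres for plane sextics of border rank at most nine}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

This paper concerns ternary sextics which are sums of at most nine sixth powers of linear forms, or limits of such sums. Write $S^k\subset\Pj^{27}$ for the $k$-secant variety of the Veronese surface $v_6(\Pj^2)$. The hypersurface $S^9$ is defined by the determinant of the $10\times10$ catalecticant matrix $\Cat_F$. By \cite{AC} and \cite{CC}, its general point has exactly two decompositions with nine summands. Among ternary forms of subgeneric rank this happens in no other case \cite{COV}.

The matrix $\Cat_F$ does not suffice to define $S^8$ and $S^7$. Its minors of order $9$ and $8$ define varieties $W$ and $W'$, which contain $S^8$ and $S^7$ as divisors. Landsberg and Ottaviani \cite[Theorem 4.2.9]{LO} obtained further equations from the minors of a symmetric $27\times27$ matrix $A_F$, and remarked that their equations for $S^7$ are not of the least possible degree.

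Chiantini and Ottaviani \cite{CO} then studied the invariant $H_{27}=\det A_F$. They proved that it is a square on sums of nine powers, and that it cuts on $S^9$ the branch divisor $\Rm$ of the $2:1$ secant map. Using symbolic and numerical computations, they also showed that it cuts $S^8$ on $W$ and $S^7$ on $W'$. These are equalities of sets, the intersection multiplicities being $3$ and $6$. They found a subvariety $\Rm'\subset\Rm$ of sextics with infinitely many decompositions, and asked whether its equations can be obtained from minors of $A_F$. More recently Furukawa and Han \cite{FH} determined the prime ideals of several secant varieties of Veronese varieties having minimal or next to minimal degree. As they note, $S^8$ is of neither kind.

We begin by determining the prime ideals of $S^8$ and $S^7$. The tool is an explicit skew-symmetric $18\times18$ matrix $B_F$, linear in $F$. \emph{The ideal of $S^8$ is generated by the $9$-minors of $\Cat_F$ and the Pfaffian of $B_F$} (Theorem \ref{S8}). \emph{The ideal of $S^7$ is generated by the $8$-minors of $\Cat_F$ and the $SL_3$-translates of the Pfaffians of order $16$ of $B_F$} (Theorem \ref{S7}). Both varieties are arithmetically Cohen--Macaulay. The degrees $9$ and $8$ of the generators are optimal, because a $k$-secant variety of a nondegenerate variety has no equations of degree at most $k$.

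It follows that exactly one invariant $\Theta$ of degree $9$ vanishes on $S^8$, up to a scalar. It accounts for the properties of $H_{27}$ through the identity (Theorem \ref{weier})
$$H_{27}\equiv\Theta^3+a_{18}\Theta+b_{27}\pmod{\det\Cat_F},$$
where $a_{18}$ and $b_{27}$ come from the Aronhold invariants of the cubic apolar to $F$.

Next we count the apolar schemes of length $9$ of \emph{every} sextic of border rank $9$ (Theorem \ref{fibres}). There are two if $F\notin W\cup\Rm$, infinitely many if $F\in W'\cup\Sing\Rm$, and one in all other cases. The singular locus of $\Rm$ has four components. Besides $S^8$ and $\Rm'$, there are two for which the apolar cubic is reducible, so the locus where the fibre dimension jumps is larger than the one described in \cite[Proposition 3.17]{CO}.

Finally we answer the question on $\Rm'$ (Theorem \ref{Rprime}). It has dimension $23$ and degree $7650$, and its prime ideal is the quotient
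$$I(\Rm')=\big(\det\Cat_F,\ 26\text{-minors of }A_F\big):\big(4a_{18}^3+27b_{27}^2\big).$$
We do not determine minimal generators of this ideal, and we do not consider $S^k$ for $k\le6$.

The construction of matrices such as $A_F$ and $B_F$ from vector bundles is due to \cite{LO}. What we exploit is that the two bundles involved are Ulrich bundles on the \emph{cubic} Veronese surface. Such bundles were used for resultants by Eisenbud and Schreyer \cite{ESW}, and on $W'$ the inverse of $B_F$ turns out to be proportional to the resultant matrix of Dixon \cite{Dix}. We also use the classical relation between secant spaces of a curve and extensions of line bundles \cite{LN}. No computer calculation enters the proofs. The degree count in the last section uses two values of formulas of Ellingsrud and Str{\o}mme \cite{ES}.

\section{Preliminaries}

\subsection{Notation}
Let $R=\C[x_0,x_1,x_2]$ be the coordinate ring of $\Pj^2$. The sextics to be decomposed are regarded as linear functionals $F\in R_6^\vee$, usually up to a scalar. For $p\in\C^3$, the power $p^6$ is the evaluation at $p$. By \cite{AH}, $\dim S^k=3k-1$ for $k\le9$.

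For $g\in R_e$ define $g\cdot F\in R_{6-e}^\vee$ by $h\mapsto F(gh)$. We say that $g$ is \emph{apolar} to $F$ if $g\cdot F=0$. A subscheme $Z\subset\Pj^2$ is \emph{apolar} to $F$ if $F$ vanishes on $H^0(I_Z(6))$. The decompositions of $F$ are its reduced finite apolar schemes.

A finite scheme $Z$ is \emph{$d$-independent} if $R_d\to H^0(\Oc_Z(d))$ is surjective. This property passes to subschemes and to larger $d$. We will use the following facts.
\begin{itemize}
\item[a1)] $\Hilb^k(\Pj^2)$ is smooth and irreducible of dimension $2k$ \cite{Fog}. Hence a sextic with a $6$-independent apolar scheme of length $k$ lies in $S^k$.
\item[a2)] The schemes of length $m$ supported at a given point form a family of dimension $m-1$ \cite{Bri}.
\item[a3)] A scheme of length at most $13$ is $6$-independent unless it meets some line in length at least $8$ \cite[Lemma 34]{BGI}.
\item[a4)] A complete intersection of two cubics is $4$-independent, and its subschemes of length $8$ are $3$-independent (Cayley--Bacharach, see \cite{EGH}).
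\end{itemize}

Let $Z$ be $6$-independent and apolar to $F$. Then $F$ is a functional on $H^0(\Oc_Z(6))\cong\Oc_Z$. We call $F$ \emph{nondegenerate on $Z$} if the bilinear form $(f,g)\mapsto F(fg)$ on $\Oc_Z$ is nondegenerate. The kernel of this form is the largest ideal killed by $F$. So $F$ is degenerate on $Z$ exactly when a proper subscheme of $Z$ is apolar to $F$.

\subsection{Catalecticant loci}
The catalecticant $\Cat_F$ is the symmetric form $(f,g)\mapsto F(fg)$ on $R_3$. Its kernel $K_F$ is the space of apolar cubics.

Recall that the $(r+1)$-minors of the generic symmetric $n\times n$ matrix generate a perfect prime ideal of codimension $\binom{n-r+1}2$ \cite{Kutz}. Its degree is $\binom{n+1}3$ when $r=n-2$, and $2640$ when $(n,r)=(10,7)$ \cite{HT}. If the matrix is specialized in a Cohen--Macaulay ring and the codimension is preserved, then the free resolution specializes too. In particular the quotient ring is Cohen--Macaulay.

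Let $D_r\subset\Pj^{27}$ be the scheme defined by the $(r+1)$-minors of $\Cat_F$. Put $W=D_8$ and $W'=D_7$. As sets these loci are described in \cite{CO}, but we need their ideals.

\begin{proposition}\label{cat}
For $r=9,8,7$ the $(r+1)$-minors of $\Cat_F$ generate a prime ideal with Cohen--Macaulay quotient. The varieties $D_9=S^9$, $W$, $W'$ have dimensions $26,24,21$ and degrees $10,165,2640$. Moreover $D_r$ is smooth at $F$ if $\rank\Cat_F=r$ and $F$ has no apolar conic.
\end{proposition}

\begin{proof}
Let $Y$ be the set of sextics with an apolar conic. Each conic is apolar to a $\Pj^{12}$ of sextics, so $\dim Y\le17$.

Take $F\notin Y$. The Hilbert function of a graded artinian Gorenstein quotient of $R$ is unimodal \cite{Sta}, so $\rank\Cat_F\ge6$ and $\dim K_F\le4$. We claim that $\sym^2K_F\to R_6$ is injective. A nonzero quadratic relation has rank $3$ or $4$. It can thus be written $C_1C_4=C_2C_3$, with $C_i\in K_F$ and $C_1$ proportional to neither $C_2$ nor $C_3$. By unique factorization, $K_F$ contains the four products $\ell_iq_j$, for two independent linear forms $\ell_1,\ell_2$ and two independent conics $q_1,q_2$. Both $q_1\cdot F$ and $q_2\cdot F$ are then multiples of $p^4$, where $p$ is the common zero of $\ell_1,\ell_2$. Some nonzero combination of $q_1,q_2$ is therefore apolar to $F$, a contradiction.

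The normal space at $\Cat_F$ to the matrices of the same rank is $(\sym^2K_F)^\vee$. So the claim says that $F\mapsto\Cat_F$ is transverse to the rank strata outside $Y$. For $r=7,8,9$ it follows that $D_r$ has the expected codimension and is smooth outside $D_{r-1}\cup Y$. Its coordinate ring is Cohen--Macaulay and regular in codimension one. Hence it is normal and, being graded, a domain. Finally $S^9\subset D_9$, and the dimensions agree.
\end{proof}

A sextic with an apolar conic lies in $W'$. Thus $S^9\setminus W$ is smooth.

\begin{lemma}\label{fixed}
The pairs $(F,\Lambda)$, where $\Lambda\subset K_F$ is a pencil with a fixed component, form a family of dimension $20$. For all these pairs $F\in S^8$.
\end{lemma}

\begin{proof}
Either $\Lambda=\ell\langle q_1,q_2\rangle$ with coprime conics $q_1,q_2$, or $\Lambda=q\langle\ell_1,\ell_2\rangle$. In the first case the pairs form a $\Pj^{10}$-bundle over an irreducible base of dimension $10$. The general $F$ is the sum of four sixth powers and a sextic apolar to $\ell$, and the latter is binary, so it lies in $S^4$.

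In the second case the pairs form a $\Pj^{13}$-bundle over an irreducible base of dimension $7$. The general $F$ is the sum of one sixth power and a sextic apolar to $q$. The latter is in the span of a rational normal curve of degree $12$, so it lies in $S^7$. Since $S^8$ is closed, the lemma follows.
\end{proof}

\subsection{Two flattenings}
Let $E$ be a vector bundle on $\Pj^2$ with a nondegenerate pairing $E\otimes E\to\Oc(6)$. Composing with $F$ gives a bilinear form on $H^0(E)$, whose rank is at most $k\rank E$ for $F\in S^k$ \cite{LO}.

The matrix $A_F$ is the symmetric form associated with
$$E_3=\sym^2T\cong\End_0(T)(3),$$
where $T$ is the tangent bundle and the pairing is the trace form.

To define $B_F$, let $\rho:\Pj^1\times\Pj^1\to\Pj^2$ be the double cover $(u,v)\mapsto(1,u+v,uv)$. It identifies $R_d$ with the symmetric polynomials of degree at most $d$ in each of $u,v$. Put $E_2=\rho_*\Oc(5,2)$. The monomials $u^iv^j$ with $0\le i\le5$, $0\le j\le2$ are a basis of $H^0(E_2)$, and we set
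\begin{equation}\label{defB}
B_F(f,g)=F\left(\frac{f(u,v)g(v,u)-f(v,u)g(u,v)}{u-v}\right),\qquad P(F)=\Pf B_F .
\end{equation}
The fraction is a pairing $\wedge^2E_2\to\Oc(6)$. It is nondegenerate, since in each affine chart of this kind it takes the value $1$ on the local basis $(u,1)$. The form $P$ has degree $9$ and vanishes on $S^8$. The Pfaffians of order $16$ have degree $8$ and vanish on $S^7$.

\begin{lemma}\label{ulrich}
Let $E$ be $E_2$ or $E_3$, let $C$ be a cubic, and let $Z$ be a complete intersection of two cubics.
\begin{enumerate}
\item The bundle $E(-3)|_C$ has no cohomology. The restriction maps from $H^0(E)$ to $H^0(E|_C)$ and to $H^0(E|_Z)$ are isomorphisms.
\item If $Z$ is apolar to $F$, then $P(F)\ne0$ if and only if $F$ is nondegenerate on $Z$. Such sextics $F$ exist for every $Z$.
\item If $Z=\{p_1,\dots,p_9\}$ is reduced and $F=\sum k_ip_i^6$, then in bases depending only on $Z$ both $B_F$ and $A_F$ are block diagonal, the $i$-th block being $k_i$ times a fixed invertible matrix. In particular $P(F)=c\,k_1\cdots k_9$ with $c\neq0$.
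\end{enumerate}
\end{lemma}

\begin{proof}
The bundles $E_2(-3)=\rho_*\Oc(2,-1)$ and $E_2(-6)=\rho_*\Oc(-1,-4)$ have no cohomology. The same holds for $E_3(-3)=\End_0(T)$ by Bott's theorem, and for $E_3(-6)$ by Serre duality. The Koszul complexes of $C$ and $Z$ now give (1), and (3) follows.

The map $H^0(E|_Z)\to H^0(E|_Z)^\vee$ induced by $F$ is equivalent to a direct sum of copies of the map $\Oc_Z\to\Oc_Z^\vee$ induced by $F$. This gives the equivalence in (2). A nondegenerate functional exists because $Z$ is Gorenstein.
\end{proof}

\section{Equations for $S^8$ and $S^7$}

\begin{theorem}\label{S8}
The prime ideal of $S^8$ is minimally generated by $56$ forms of degree $9$: the $55$ minors of order $9$ of $\Cat_F$ and the Pfaffian $P$. The variety $S^8$ is arithmetically Cohen--Macaulay, of degree $9\cdot165=1485$.
\end{theorem}

\begin{proof}
By Lemma \ref{ulrich}, $P\notin I(W)$. Hence $I(W)+(P)$ has Cohen--Macaulay quotient, and it defines a scheme of pure dimension $23$ containing $S^8$. We must show that this scheme is supported on $S^8$ and is generically reduced.

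Let $\mathbb G$ be the variety of pencils of cubics without fixed components. Let $\widetilde W\to\mathbb G$ be the $\Pj^8$-bundle whose fibre over $\Lambda$ consists of the sextics with $\Lambda\subset K_F$. These are the sextics apolar to the base scheme of $\Lambda$. The projection $\widetilde W\to W$ is an isomorphism over the open set where $K_F\in\mathbb G$. The complement of this open set has dimension at most $21$, by Proposition \ref{cat} and Lemma \ref{fixed}. So it suffices to study the divisor of $P$ on $\widetilde W$.

By Lemma \ref{ulrich}(2) this divisor contains no fibre, hence all its components dominate $\mathbb G$. On a general fibre it is the reduced divisor $k_1\cdots k_9=0$, whose points lie in $S^8$. This proves both claims.

The minors remain linearly independent because the generic resolution specializes, so the generators are minimal.
\end{proof}

\begin{corollary}\label{theta}
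Up to a scalar, there is a unique nonzero $SL_3$-invariant $\Theta$ of degree $9$ vanishing on $S^8$. Modulo $I(W)$ it is a nonzero constant multiple of $P$, and $I(S^8)=I(W)+(\Theta)$.
\end{corollary}

\begin{proof}
The submodule $I(W)_9\subset I(S^8)_9$ has a one-dimensional complement, which is necessarily trivial. The module $I(W)_9\cong(\sym^2R_3)^\vee$ has no invariants, since plane cubics have no invariant of degree $2$.
\end{proof}

The case of $S^7$ takes more work, because $\Theta$ will vanish doubly along $S^7$ on $W'$. We first identify the support.

\begin{lemma}\label{support}
As sets, $W'\cap V(\Theta)=W'\cap S^8=S^7$.
\end{lemma}

\begin{proof}
The first equality follows from Corollary \ref{theta}, and $S^7$ is clearly contained in the intersection. Every component of the intersection has dimension at least $20$. A point of $W'$ has a family of apolar pencils of dimension at least $2$. By Lemma \ref{fixed}, the points for which all these pencils have a fixed component form a set of dimension at most $18$.

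So a general point $F$ of any component is apolar to a complete intersection $Z$ of two cubics. Since $P(F)=0$, a minimal apolar subscheme $Z'\subset Z$ has length at most $8$, and $F$ is nondegenerate on $Z'$. If the length were $8$, then a4) would give $\rank\Cat_F=8$. Hence it is at most $7$, and $F\in S^7$ by a1).
\end{proof}

For $\pi=C_1\wedge C_2\wedge C_3\in\wedge^3R_3$, let $\Jac\pi=\det(\partial C_j/\partial x_m)\in R_6$. Regarding the $C_j$ as symmetric polynomials in two variables, form Dixon's expression \cite{Dix}
$$\delta(\pi)=\frac{\det\big(\,C_j(u,v)\quad C_j(u,u')\quad C_j(v',u')\,\big)_{j=1,2,3}}{(u'-v)(v'-u)} .$$
It is a polynomial of bidegree at most $(5,2)$ both in $(u,v)$ and in $(u',v')$. Thus we have a linear map $\delta:\wedge^3R_3\to H^0(E_2)\otimes H^0(E_2)$.

\begin{lemma}\label{dixon}
Let $F\in W'$ be general and let $\pi$ generate $\wedge^3K_F$. Then $F(\Jac\pi)\ne0$ and
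$$B_F^{-1}=\frac{27}{F(\Jac\pi)}\,\delta(\pi).$$
\end{lemma}

\begin{proof}
The net $K_F$ contains a pencil $\langle C_1,C_2\rangle$ with nine distinct base points, because this is true at a general point of $S^7\subset W'$. So $F=\sum k_ip_i^6$, and all $k_i$ are nonzero by Lemma \ref{support}. As $W'$ is $SL_3$-invariant and $F$ is general, we may assume $p_i=(1,u_i+v_i,u_iv_i)$ with $18$ distinct numbers $u_i,v_i$. Choose $C_3$ with $\pi=C_1\wedge C_2\wedge C_3$.

Let $J_i$ be the value of $\partial(C_1,C_2)/\partial(x_1,x_2)$ at $p_i$. Euler's identity gives $(\Jac\pi)(p_i)=3C_3(p_i)J_i$. By the Euler--Jacobi formula, the unique linear relation among the $p_i^3$ is $\sum p_i^3/J_i=0$. On the other hand $C_3\cdot F=\sum k_iC_3(p_i)p_i^3=0$, and $C_3$ does not vanish at all the $p_i$. So $k_iC_3(p_i)J_i$ is nonzero and independent of $i$, whence
\begin{equation}\label{EJ}
k_i(\Jac\pi)(p_i)=\tfrac19F(\Jac\pi)\neq0\qquad\text{for all }i.
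\end{equation}

Use as coordinates on $H^0(E_2)$ the values at the $18$ points $(u_i,v_i)$, $(v_i,u_i)$, and put $\epsilon=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. By \eqref{defB}, $B_F$ is block diagonal with blocks $k_i(u_i-v_i)^{-1}\epsilon$.

The entries of $\delta(\pi)$ are its values at pairs of these points. At such a pair the first and third columns of the numerator are both multiples of $(0,0,1)^t$. The denominator is nonzero unless $(u',v')=(v,u)$, so all other entries vanish. At $(u,v,u',v')=(u_i,v_i,v_i,u_i)$, passing to the limit gives
$$\det\big(C_j\quad\partial_vC_j\quad\partial_uC_j\big)=-(u_i-v_i)\,C_3(p_i)J_i .$$
Hence $\delta(\pi)$ is block diagonal with blocks $-\frac13(u_i-v_i)(\Jac\pi)(p_i)\,\epsilon$. Since $\epsilon^{-1}=-\epsilon$, the formula follows from \eqref{EJ}.
\end{proof}

\begin{theorem}\label{S7}
The prime ideal of $S^7$ is generated by the minors of order $8$ of $\Cat_F$ and the Pfaffians of order $16$ of the matrices $B_{gF}$, $g\in SL_3$. It has $825+120=945$ minimal generators, all of degree $8$. The variety $S^7$ is arithmetically Cohen--Macaulay. The divisor of $\Theta$ on $W'$ is $2S^7$, so that $\deg S^7=11880$.
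\end{theorem}

\begin{proof}
Let $\Ac$ be the coordinate ring of $W'$, a Cohen--Macaulay domain of dimension $22$. Let $\mathfrak a\subset\Ac$ be the ideal generated by the Pfaffians in the statement. It contains $P$ and vanishes on $S^7$, so its zero set is $S^7$ by Lemma \ref{support}.

\emph{Step 1: generators of $\mathfrak a$.} Consider the $SL_3$-equivariant rational map
$$G(F)=\frac{\Theta(F)}{F(\Jac\pi)}\,\pi\ \in\wedge^3R_3$$
on the cone over $W'$, where $\pi$ is any generator of $\wedge^3K_F$. Up to sign, the Pfaffians of order $16$ of $B_F$ are the entries of $P(F)B_F^{-1}$. By Lemma \ref{dixon}, those of $B_{gF}$ are therefore the entries of $\delta(gG(F))$, up to a nonzero constant.

The span of the entries of $\delta$ contains the functional
$$C_1\wedge C_2\wedge C_3\mapsto\det\big(C_j(p)\quad C_j(p')\quad C_j(p'')\big)$$
for some non-collinear triple $p,p',p''$. Since $SL_3$ is transitive on non-collinear triples in $\Pj^2$, the translates of this functional span $(\wedge^3R_3)^\vee$. Thus the $120$ coordinates of $G$ belong to $\Ac$, and they generate $\mathfrak a$.

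\emph{Step 2: $\Ac/\mathfrak a$ is Cohen--Macaulay.} Let $\Gamma$ be a $7\times10$ matrix of indeterminates. By the first fundamental theorem for $SO_7$,
$$\C[\Gamma]^{SO_7}=\Ac_0\oplus M_0 .$$
Here $\Ac_0=\C[\Gamma^t\Gamma]$ is the ring of symmetric $10\times10$ matrices of rank at most $7$, and $M_0$ is the $\Ac_0$-module minimally generated by the $120$ maximal minors of $\Gamma$. The invariant ring is Cohen--Macaulay \cite{HR}, so $M_0$ is a maximal Cohen--Macaulay module.

The ring $\Ac_0$ has dimension $49$ and $\Ac$ is its quotient by $27$ linear forms. These forms are thus a regular sequence on $M_0$. Hence $M=M_0\otimes\Ac$ is a maximal Cohen--Macaulay $\Ac$-module with $120$ minimal generators. In particular it is torsion-free.

The product of two maximal minors of $\Gamma$ is a $7$-minor of $\Gamma^t\Gamma$. So on the matrices of rank exactly $7$ the module $M_0$ is invertible, and its generators are proportional to the Pl\"ucker coordinates of the image of the matrix. For $\Cat_F$ these are, up to signs and order, the Pl\"ucker coordinates of $K_F$, which are proportional to the coordinates of $G$. Thus $M$ and $\mathfrak a$ are torsion-free modules of rank one with proportional systems of generators, and $\mathfrak a\cong M$. It follows that $\Ac/\mathfrak a$ has depth at least $21$, which is its dimension.

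\emph{Step 3: $\Ac/\mathfrak a$ is reduced.} Take a general complete intersection $\{p_1,\dots,p_9\}$, with representatives chosen so that $\sum p_i^3=0$. For $F=\sum k_ip_i^6$, the rank of $\Cat_F$ is the rank of $\sum k_iy_i^2$ on the hyperplane $\sum y_i=0$. For nonzero $k_i$, we get $F\in W'$ exactly when $\sum1/k_i=0$. So the arc
$$F_t=t\,p_1^6-\frac t{1+7t}\,p_2^6+p_3^6+\dots+p_9^6$$
lies in $W'$. Its origin $F_0$ is a combination of seven general powers, and is a smooth point of $W'$ by Proposition \ref{cat}.

By Lemma \ref{ulrich}(3), some element of $\mathfrak a$ restricts on the arc to $k_2\cdots k_9$, which vanishes to order one. The codimension one subscheme of $W'$ defined by $\mathfrak a$ is therefore smooth at $F_0$. Being irreducible and arithmetically Cohen--Macaulay, it has a reduced coordinate ring.

Along the same arc $P$ vanishes to order two, while $dP$ vanishes on $S^7$ because $B_F$ has corank at least $4$ there. So the divisor of $\Theta$ is $2S^7$. Finally, $I(W')$ has as many minimal generators as the generic ideal of $8$-minors, namely $10^2(10^2-1)/12=825$.
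\end{proof}

\section{Sextics of border rank nine}

For a nonzero cubic $C\in R_3$, let $V_C=H^0(\Oc_C(6))^\vee$ be the $18$-dimensional space of sextics apolar to $C$. For $F\in V_C$ the adjugate of $\Cat_F$ has the form
$$Q_F=\Delta_C(F)\,C\otimes C,$$
where $\Delta_C$ is a form of degree $9$ on $V_C$. It is the determinant of the form induced by $F$ on $H^0(\Oc_C(3))$, and $\Delta_{\lambda C}=\lambda^{-2}\Delta_C$.

The ring of invariants of plane cubics is generated by the Aronhold invariants $\mathsf a,\mathsf b$, of degrees $4$ and $6$. We normalize them so that the Jacobian of a smooth cubic $C$ is
\begin{equation}\label{jac}
y^2=x^3+\mathsf a(C)x+\mathsf b(C);
\end{equation}
then $4\mathsf a^3+27\mathsf b^2$ is the discriminant, up to a scalar (see \cite{ART}). By polarization, $\mathsf a$ and $\mathsf b$ are forms of degrees $2$ and $3$ in the entries of $C\otimes C$. Substituting $Q_F$, we obtain invariants $a_{18}\in I(W)^2$ and $b_{27}\in I(W)^3$ of sextics. On $V_C$ they equal $\mathsf a(C)\Delta_C^2$ and $\mathsf b(C)\Delta_C^3$.

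For a subscheme $Z\subset C$ of length $9$ we put $L_Z=I_{Z/C}(3)$.

\begin{theorem}\label{weier}
After rescaling $\Theta$ and $H_{27}$ by nonzero constants,
\begin{equation}\label{congr}
H_{27}\equiv\Theta^3+a_{18}\Theta+b_{27}\pmod{\det\Cat_F}.
\end{equation}
For each smooth cubic $C$, one can identify $\Pic^0(C)$ with the curve \eqref{jac} so that
\begin{equation}\label{xy}
\Theta(F)=\Delta_C(F)\,x(L_Z),\qquad H_{27}(F)=\Delta_C(F)^3\,y(L_Z)^2
\end{equation}
whenever $Z\subset C$ has length $9$, $Z$ is apolar to $F$, and $\Delta_C(F)\ne0$.
\end{theorem}

\begin{proof}
Let $C$ be smooth and fix an identification of $\Pic^0(C)$ with \eqref{jac}. For $L\in\Pic^0(C)$, let $d_L(F)$ be the determinant of the pairing
$$H^0(L(3))\times H^0(L^{-1}(3))\to\C$$
induced by $F\in V_C$. These are the classical equations of the $8$-secant variety of $v_6(C)$ (see \cite{Fis}).

Let $F=\sum k_ip_i^6$ with $Z=\{p_1,\dots,p_9\}\subset C$. Then $d_L(F)$ is $\prod k_i$ times the product of the two determinants which evaluate bases of $H^0(L^{\pm1}(3))$ at the $p_i$. For a line bundle $N$ of degree $9$, the divisor of such a determinant on $C^9$ is the sum of the diagonals and the reduced locus $\Oc_C(Z)\cong N$. Comparing divisors, we obtain for $L\ne\Oc_C$
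$$d_L(F)=c_L\,\Delta_C(F)\,\big(x(L_Z)-x(L)\big),\qquad c_L\in\C^*.$$
Such sextics $F$ are dense in $V_C$. So $x(L_Z)$ defines a rational function $\xi$ on $V_C$.

By Lemma \ref{ulrich}(1), $A_F$ and $B_F$ can be computed on $C$. The same lemma shows that $T|_C$ is simple, and its degree is odd. By \cite[Lemma 22]{Ati},
\begin{equation}\label{split}
E_3|_C=\eta_1(3)\oplus\eta_2(3)\oplus\eta_3(3),
\end{equation}
where the $\eta_i$ are the line bundles of order two. The sum is orthogonal, since $\eta_i\otimes\eta_j$ has no nonzero map to $\Oc_C$ for $i\ne j$. So on $V_C$ the form $H_{27}$ is a nonzero multiple of $d_{\eta_1}d_{\eta_2}d_{\eta_3}$, hence of
$$\Delta_C^3\,\big(\xi^3+\mathsf a(C)\xi+\mathsf b(C)\big).$$

The bundle $E_2(-3)|_C$ has trivial determinant and no sections. By Atiyah's classification it is an extension of $L^{-1}$ by $L$, for some nontrivial $L\in\Pic^0(C)$. The subspace $H^0(L(3))$ is isotropic for $B_F$, so $P$ is a nonzero multiple of $d_L$ on $V_C$. The $9$-minors of $\Cat_F$ restrict to multiples of $\Delta_C$. Therefore $\Theta=\Delta_C(\gamma\xi+e)$ on $V_C$, with constants $\gamma\ne0$ and $e$ which may depend on $C$. We conclude that
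$$H_{27}=\sum_{j=0}^3c_j(C)\,\Theta^{3-j}\Delta_C^j\quad\text{on }V_C,\qquad c_0(C)\neq0.$$

For every integral cubic $C$, the forms $\Theta$ and $\Delta_C$ are linearly independent on $V_C$. Indeed $\Delta_C\ne0$, because nine general points of $C$ are $3$-independent. Moreover Lemma \ref{ulrich}(2), applied to a complete intersection contained in $C$, gives a point where $\Delta_C=0$ and $\Theta\neq0$.

The four products $\Theta^{3-j}\Delta_C^j$ are then independent too, so the $c_j$ extend to regular functions on the set of integral cubics. The complement of this set has codimension two, so the $c_j$ are polynomials. By uniqueness, $c_j$ is an invariant of degree $2j$. After rescaling $H_{27}$ we get
$$(c_0,c_1,c_2,c_3)=(1,0,\lambda\mathsf a,\mu\mathsf b)$$
for some constants $\lambda,\mu$.

Comparing the two expressions for $H_{27}$ gives $e=0$, $\lambda\mathsf a(C)=\gamma^2\mathsf a(C)$ and $\mu\mathsf b(C)=\gamma^3\mathsf b(C)$. Thus $\gamma=\mu/\lambda$ whenever $\mathsf a(C)\mathsf b(C)\ne0$, and rescaling $\Theta$ makes $\gamma=\lambda=\mu=1$ for these cubics. This proves \eqref{congr}. If $\mathsf a(C)\mathsf b(C)=0$, then $\gamma$ is absorbed by an automorphism of \eqref{jac}. So \eqref{xy} holds for general $(Z,F)$, and by continuity for all.
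\end{proof}

In particular $H_{27}\equiv\Theta^3$ modulo $I(W)$, which explains the multiplicities $3$ and $6$ found in \cite{CO}. The square root of $H_{27}$ in \cite[Theorem 4.4]{CO} corresponds to the ordinate $y$.

We turn to the fibres of the secant map. Put $U=S^9\setminus W$. Each $F\in U$ has a unique apolar cubic, which gives a morphism $U\to\Pj^9$. Its fibre $U_C$ is open in $\Pj(V_C)=\Pj^{17}$. Let
$$\Ic=\{(Z,F)\in\Hilb^9(\Pj^2)\times U:\ Z\text{ is apolar to }F\},$$
let $s:\Ic\to U$ be the projection, and put $\Ic_C=s^{-1}(U_C)$.

\begin{lemma}\label{proper}
The variety $\Ic$ is smooth and irreducible of dimension $26$. The map $s$ is proper and surjective, and $\dim\Ic_C\le17$ for every cubic $C$.
\end{lemma}

\begin{proof}
If $(Z,F)\in\Ic$, then $0\ne H^0(I_Z(3))\subset K_F$. So $Z$ is $3$-independent and lies on the apolar cubic. Thus $\Ic$ is open in a $\Pj^8$-bundle over an open subset of $\Hilb^9(\Pj^2)$. By a2), the schemes of length $9$ supported on a given curve form a family of dimension at most $9$, which gives the last assertion.

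Since $s$ is dominant, it remains to show that $\Ic$ is closed in $\Hilb^9(\Pj^2)\times U$. Let $(Z_0,F_0)$ be the limit of an arc $(Z_t,F_t)$ in $\Ic$. If $Z_0$ is $6$-independent, then apolarity passes to the limit.

Otherwise, by a3), a line $\ell$ meets $Z_0$ in length at least $8$. The limit of the $6$-dimensional spaces $H^0(I_{Z_t}(4))$ consists of quartics apolar to $F_0$. They contain $Z_0$, so they are divisible by $\ell$. The pairing $R_3\times R_2\to\C$ defined by $\ell\cdot F_0$ has therefore rank at most $4$, and two independent conics are apolar to $\ell\cdot F_0$. This gives $\dim K_{F_0}\ge2$, a contradiction.
\end{proof}

Let $C$ be integral. By Serre duality, a sextic $F\in V_C$ defines an extension
$$0\to\Oc_C(-3)\to\Ec_F\to\Oc_C(3)\to0 .$$
For $L\in\Pic^0(C)$, the cohomology sequence gives
\begin{equation}\label{kernel}
H^0(\Ec_F\otimes L)=\ker\big(H^0(L(3))\xrightarrow{\,F\,}H^0(L^{-1}(3))^\vee\big).
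\end{equation}

\begin{lemma}\label{bundle}
Let $C$ be an integral cubic and let $(Z,F)\in\Ic_C$.
\begin{enumerate}
\item If $s^{-1}(F)$ has more than two points, then $\Ec_F\cong\eta\oplus\eta$ for a line bundle $\eta$ of order two, and $s^{-1}(F)$ is a pencil of divisors on $C$.
\item The points of $U_C$ as in (1) correspond bijectively to the pairs $(\eta,\Lambda)$, where $\eta$ has order two and $\Lambda\subset H^0(\eta(3))$ is a base point free pencil.
\item Suppose that $L_Z$ is a line bundle. If $L_Z^2\not\cong\Oc_C$, then $s^{-1}(F)$ has exactly two points. Otherwise it is one point or a pencil.
\end{enumerate}
\end{lemma}

\begin{proof}
For a finite subscheme $Z'\subset C$ we have
$$\Ext^1(I_{Z'/C}(3),\Oc_C(-3))=H^0(I_{Z'/C}(6))^\vee .$$
So $I_{Z'/C}(3)\subset\Oc_C(3)$ lifts to $\Ec_F$ exactly when $Z'$ is apolar to $F$. A torsion-free sheaf of rank one and degree $\ge0$ has no nonzero map to $\Oc_C(-3)$. Also, $F$ has no apolar scheme of length less than $9$, since $\rank\Cat_F=9$. Hence $\Ec_F$ has no rank one subsheaf of positive degree, and $s^{-1}(F)$ is in bijection with its rank one subsheaves of degree $0$. These subsheaves are saturated, and they have no sections because the corresponding schemes are $3$-independent.

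If $L_1\ne L_2$ are two of them, then $L_1\oplus L_2\to\Ec_F$ is injective, hence bijective by degrees. So they are line bundles and $L_2\cong L_1^{-1}$. A third one would project isomorphically onto both. When $L_1\cong L_2$, the subsheaves form a $\Pj^1$. This proves (1) and the last sentence of (3).

If $L_Z$ is a line bundle, then $\Ec_F/L_Z$ is torsion-free and locally of finite projective dimension. So it is a line bundle, namely $L_Z^{-1}$. When $L_Z^2$ is nontrivial, $H^1(L_Z^2)=0$ and $\Ec_F$ splits. This completes (3).

Finally, a surjection $\eta\oplus\eta\to\Oc_C(3)$ is given, up to automorphisms of the source, by a base point free pencil $\Lambda$. Its kernel is $\Oc_C(-3)$, so it determines a point $F\in\Pj(V_C)$. By \eqref{kernel}, $F\in U$ because $H^0(\eta)=0$, and $\Lambda$ is recovered as $H^0(\Ec_F\otimes\eta)$.
\end{proof}

\begin{definition}
A \emph{Halphen set} is a set $Z$ of nine points on a smooth cubic such that $L_Z$ has order two. Let $\Rm$, respectively $\Rm'$, be the closure of the set of $F\in U$ with at least one, respectively at least two, apolar Halphen sets.

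Let $\Rm_1$ be the closure of the set of sums $\sum_{i=1}^9p_i^6$ with four of the $p_i$ on a line. Let $\Rm_2$ be the closure of the set of those with seven of the $p_i$ on a smooth conic.
\end{definition}

General Halphen sets are the sets of nodes of irreducible elliptic sextics, so $\Rm$ and $\Rm'$ are the varieties of \cite[\S3]{CO}. The pairs $(C,\eta)$, with $C$ smooth and $\eta$ of order two, form an irreducible variety. Hence $\Rm$ is irreducible. By Lemma \ref{bundle}, $\Rm'$ is irreducible of dimension $9+\dim \mathrm{Gr}(2,9)=23$.

\begin{lemma}\label{R12}
The varieties $\Rm_1$ and $\Rm_2$ are irreducible of dimension $23$, with degrees $13230$ and $9450$. Their general points lie in $U$, have a reducible apolar cubic, and have infinitely many decompositions of length $9$.
\end{lemma}

\begin{proof}
In both cases a general configuration of nine points lies on a unique cubic, the union of a line and a conic. So the general $F$ lies in $U$. A general binary form of degree $2m$ has infinitely many decompositions of length $m+1$. Applying this with $m=3$ on the line, or $m=6$ on the conic, gives the last assertion.

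Consider the pairs $(\ell,F)\in\Pj^2\times\Pj^{27}$ such that $\ell\cdot F$ is in the cone over the $5$-secant variety of $v_5(\Pj^2)$. Consider also the pairs $(q,F)\in\Pj^5\times\Pj^{27}$ such that $q\cdot F$ is in the cone over the $2$-secant variety of $v_4(\Pj^2)$. These secant varieties have codimensions $6$ and $9$. Their general points have a unique decomposition \cite{COV}, so their degrees are the numbers $s_5(5)=882$ and $s_2(4)=75$ of \cite[\S1]{ES}.

For $g\neq0$ the linear map $F\mapsto g\cdot F$ is surjective, so $(g,F)\mapsto g\cdot F$ is smooth with irreducible fibres. The two varieties of pairs are thus irreducible of dimension $23$. By flat pull-back their classes are $882(h+H)^6$ and $75(h+H)^9$, where $h,H$ are the hyperplane classes of the two factors. They project onto $\Rm_1$ and $\Rm_2$, birationally because the apolar cubic determines $\ell$ and $q$. The degrees are therefore $882\binom62$ and $75\binom95$.
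\end{proof}

The first assertion below is the ideal-theoretic form of \cite[Corollary 4.5]{CO}.

\begin{theorem}\label{fibres}
The prime ideal of $\Rm$ is $(\det\Cat_F,H_{27})$, and the irreducible components of its singular locus are
$$\Sing\Rm=S^8\cup\Rm'\cup\Rm_1\cup\Rm_2 .$$
For every $F\in S^9\setminus S^8$, the number of schemes of length $9$ apolar to $F$ is
$$\begin{cases}2&\text{if }F\notin W\cup\Rm,\\ \infty&\text{if }F\in W'\cup\Sing\Rm,\\ 1&\text{otherwise.}\end{cases}$$
\end{theorem}

\begin{proof}
By Lemmas \ref{proper} and \ref{bundle}, $s$ is proper of degree two. Let $\Ic\xrightarrow{\tau}\widehat U\to U$ be its Stein factorization. The variety $\widehat U$ is a normal double cover of the smooth variety $U$. So it is locally given by $w^2=f$, where $f$ is a reduced equation of the branch divisor $\mathcal D$. The fibre of $s$ is connected over $\mathcal D$ and has two connected components elsewhere.

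\emph{Step 1: the branch divisor.} A prime divisor in $U$ which does not dominate $\Pj^9$ contains $U_C$ for some integral $C$. The divisor $\mathcal D$ contains no such fibre, by Lemma \ref{bundle}(3). Neither does $V(H_{27})$, by \eqref{congr} and the independence of $\Theta$ and $\Delta_C$. So we can compare the two divisors over smooth cubics.

There, \eqref{xy} and Lemma \ref{bundle}(3) show that both are supported on the image of the locus where $L_Z$ has order two. Hence both have support $\Rm\cap U$. If $H_{27}$ has multiplicity $m$ along $\mathcal D$, then $s^*H_{27}$ is locally divisible by $w^{2m}$. On $\Ic_C$ it vanishes to order exactly two, by \eqref{xy} and the smoothness of the map $Z\mapsto L_Z$. So $m=1$.

Since $\dim W=24$, the complete intersection $V(\det\Cat_F,H_{27})$ has no component in $W$. It is thus irreducible and generically reduced, which proves the first assertion. By \eqref{congr}, $\Rm\cap W=S^8$. This set lies in $\Sing\Rm$, because the differential of $\det\Cat_F$ vanishes on $W$.

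\emph{Step 2: the infinite fibres.} Let $\Exc\subset\Ic$ be the closed set of points which are not isolated in their fibres. For integral $C$, Lemma \ref{bundle} gives $\dim(\Exc\cap\Ic_C)\le14+1$. The non-integral cubics form an irreducible variety of dimension $7$, and $\dim\Ic_C\le17$ for each of them. Hence $\dim\Exc\le24$, and $\Sigma=\tau(\Exc)$ has dimension at most $23$.

By Zariski's Main Theorem, $\tau$ is an isomorphism outside $\Sigma$, so $\widehat U$ is smooth there. The exceptional locus of a proper birational morphism onto a locally factorial scheme has pure codimension one. As $\Exc$ contains no divisor, $\widehat U$ is not factorial at any point of $\Sigma$, closed or not. In particular $\Sigma=\Sing\widehat U$, which maps bijectively onto $\Sing\mathcal D$. This proves the count for all $F\in U$.

A local complete intersection ring which is regular in codimension at most three is factorial \cite[XI, 3.14]{SGA}. Applying this at the generic points of $\Sigma$, we see that every component of $\Sigma$ has dimension exactly $23$.

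\emph{Step 3: the components.} The general points of $\Rm'$, $\Rm_1$, $\Rm_2$ have infinite fibres, so these varieties are components of $\Sing\Rm$. Conversely, each component of $\Sigma$ is the image of a component $X$ of $\Exc$ of dimension $24$.

Suppose that the cubic at a general point of $X$ is integral. By the bound in Step 2, $X$ dominates $\Pj^9$. Then $s(X)$ is dense in $\Rm'$, by Lemma \ref{bundle}.

Otherwise $X$ dominates the variety of reducible cubics, and its fibre over a general $C=\ell\cup q$ has dimension $17$. By a2), the subschemes of $C$ of length $9$ which are non-reduced or meet a node form a family of dimension at most $8$. So at a general point of $X$, the scheme $Z$ consists of $j$ general points of $\ell$ and $9-j$ general points of $q$. Since $Z$ is $3$-independent, $j\in\{2,3,4\}$. The cases $j=4$ and $j=2$ give $\Rm_1$ and $\Rm_2$.

If $j=3$, then $L_Z^2=\Oc_C(6)(-2Z)$ is a nontrivial line bundle of bidegree $(0,0)$, so it has no sections. Any curve of degree six singular along $Z$ then contains $C$. The residual cubic contains $Z$, so it is $C$ again. By Terracini's Lemma $ds$ is injective at $(Z,F)$, which contradicts $(Z,F)\in\Exc$.

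\emph{Step 4: the points of $W\setminus S^8$.} For such $F$, no pencil in $K_F$ has a fixed component, by Lemma \ref{fixed}. The base scheme of each pencil is apolar to $F$, and distinct pencils have distinct base schemes.

Conversely, let $Z$ be an apolar scheme of length $9$. If $Z$ were $3$-independent, then $F$ would be degenerate on $Z$, because $\rank\Cat_F\le8$, and a1) would give $F\in S^8$. So $Z$ lies on a pencil of cubics contained in $K_F$, and it is the base scheme of that pencil. The apolar schemes thus correspond to the pencils in $K_F$. There is one if $F\notin W'$, and there are infinitely many if $F\in W'$.
\end{proof}

\section{Equations for loci in $\Rm$}

Let $J$ be the ideal generated by $\det\Cat_F$ and the minors of order $26$ of $A_F$. These minors vanish on $S^8$, where $\rank A_F\le24$. We first compute the contribution of this component.

\begin{lemma}\label{mult}
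Let $(\Oc,\mathfrak m)$ be the local ring of $\Pj^{27}$ at the generic point of $S^8$. Then $\Oc/J\Oc$ has length $8$, and $\mathfrak m^3\subset J\Oc$.
\end{lemma}

\begin{proof}
At the generic point of $S^8$, the kernel $K_F=\langle C_1,C_2\rangle$ is a general pencil of cubics. Splitting off an invertible $8\times8$ block reduces $\Cat_F$ over $\Oc$ to a matrix $\left(\begin{smallmatrix}z_0&z_1\\z_1&z_2\end{smallmatrix}\right)$ whose entries generate $I(W)\Oc$. By Corollary \ref{theta}, $z_0,z_1,z_2,\Theta$ is a regular system of parameters. The element $\det\Cat_F$ is a unit times $\varphi=z_0z_2-z_1^2$.

We work in the associated graded ring, that is, in a $\Pj^3$ over the residue field. The linear part of $Q_F$ is a nonzero multiple of
$$z_2\,C_1\otimes C_1-z_1(C_1\otimes C_2+C_2\otimes C_1)+z_0\,C_2\otimes C_2 .$$
At the geometric points of the quadric cone $\varphi=0$ it equals $C\otimes C$, with $C=\lambda C_1+\mu C_2$. The coordinates $(\lambda,\mu,\Theta)$ identify the cone with $\Pj(1,1,2)$.

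By Lemma \ref{ulrich}(3), $A_F$ has rank exactly $24$ modulo $\mathfrak m$. So it reduces to a symmetric $3\times3$ matrix $A'$ with entries in $\mathfrak m$, and $J\Oc$ is generated by $\varphi$ and the $2$-minors of $A'$. Let $\bar A$ be the linear part of $A'$. The terms of degree three in \eqref{congr} show that $\det\bar A$ cuts on the cone the curve
$$\Theta^3+\mathsf a(\lambda C_1+\mu C_2)\,\Theta+\mathsf b(\lambda C_1+\mu C_2)=0 .$$
This curve misses the vertex. It is smooth, because the discriminant has twelve simple zeros on a general pencil. The surface $\det\bar A=0$ is singular wherever $\rank\bar A\le1$, so no such point lies on the cone.

Consequently the $2$-minors of $\bar A$ have the expected codimension three. They define a Cohen--Macaulay ring with Hilbert function $1,4,4,\dots$, on which $\varphi$ is a nonzerodivisor. The quotient by $\varphi$ has Hilbert function $1,4,3$.

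The syzygies among $\varphi$ and the $2$-minors of $\bar A$ are generated by the generic determinantal syzygies and the Koszul syzygies. All of them lift to $\Oc$. So these forms generate the initial ideal of $J\Oc$, and both assertions follow.
\end{proof}

\begin{theorem}\label{Rprime}
The ideal $J$ has Cohen--Macaulay quotient, and its primary decomposition is
$$J=I(\Rm')\cap I(\Rm_1)\cap\mathfrak q,$$
where $\mathfrak q$ is $I(S^8)$-primary of multiplicity $8$. The variety $\Rm'$ has degree $7650$ and prime ideal
$$I(\Rm')=J:\big(4a_{18}^3+27b_{27}^2\big).$$
In particular, a sextic $F\in U$ whose apolar cubic is irreducible lies in $\Rm'$ if and only if $\rank A_F\le25$.
\end{theorem}

\begin{proof}
The differential of $H_{27}$ vanishes where $A_F$ has corank at least two. Hence $V(J)\subset\Sing\Rm$, and $J$ has the expected codimension four by Theorem \ref{fibres}. So its quotient ring is Cohen--Macaulay, of degree $10\binom{28}3=32760$. Its components are among $S^8$, $\Rm'$, $\Rm_1$, $\Rm_2$.

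Let $F\in\Rm'$ be general, corresponding to $(C,\eta,\Lambda)$. By \eqref{split} and \eqref{kernel}, $\ker A_F=\Lambda=\langle\sigma_1,\sigma_2\rangle$. Near $F$, the ideal $J$ is generated by $\det\Cat_F$ and the three entries of a symmetric $2\times2$ matrix. Their differentials are elements of $R_6$. The first is a nonzero multiple of $C^2$, and the others restrict on $C$ to $\sigma_1^2,\sigma_1\sigma_2,\sigma_2^2$. They are linearly independent, so $\Rm'$ is a component of multiplicity one.

Next let $F'$ be apolar to a line $\ell$. The form $A_{F'}$ factors through the $12$-dimensional space of sections of
$$E_3|_\ell=\Oc_\ell(4)\oplus\Oc_\ell(3)\oplus\Oc_\ell(2).$$
For degree reasons, the first summand is orthogonal to itself and to the second. So its five sections pair only with the three sections of the last summand, and $\rank A_{F'}\le10$. Adding five sixth powers gives $\rank A_F\le25$ on $\Rm_1$.

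Let $m_1\ge1$ and $m_2\ge0$ be the multiplicities of $J$ along $\Rm_1$ and $\Rm_2$. Lemmas \ref{R12} and \ref{mult} give
$$13230\,m_1+9450\,m_2+\deg\Rm'=32760-8\cdot1485=20880 .$$
This forces $m_1=1$, $m_2=0$ and $\deg\Rm'=7650$. As $J$ is unmixed, the primary decomposition follows.

On $V_C$ the form $4a_{18}^3+27b_{27}^2$ is $\Delta_C^6$ times the discriminant of $C$. So it vanishes on $\Rm_1$ and does not vanish identically on $\Rm'$. It also lies in $I(S^8)^6$, which is contained in $\mathfrak q$ by Lemma \ref{mult}. The quotient of $J$ by this form is therefore $I(\Rm')$. The last assertion holds because every point of $\Rm_1$ has a reducible apolar cubic.
\end{proof}

\medskip
\noindent\textbf{Summary of the loci.} Below, $(\Cat)_r$ stands for the minors of order $r$ of $\Cat_F$. For all loci except $\Rm_2$, the last column gives the prime ideal.
$$\begin{array}{c|c|c|l}
&\dim&\deg&\text{equations}\\ \hline
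S^9&26&10&\det\Cat\\
\Rm&25&270&\det\Cat,\ \Theta^3+a_{18}\Theta+b_{27}\\
W&24&165&(\Cat)_9\\
S^8&23&1485&(\Cat)_9,\ \Pf B\\
\Rm'&23&7650&J:(4a_{18}^3+27b_{27}^2)\\
\Rm_1&23&13230&J:I(S^8)^3I(\Rm')\\
\Rm_2&23&9450&\text{the component of }\Sing\Rm\text{ not contained in }V(J)\\
W'&21&2640&(\Cat)_8\\
S^7&20&11880&(\Cat)_8,\ \text{translates of the $16$-Pfaffians of }B
\end{array}$$

\end{document}
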